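\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{An Approximate Alon-Tarsi Theorem for DP-coloring of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Alon-Tarsi number $AT(G)$ is an upper bound on the list chromatic number of a graph $G$. The DP-chromatic number $\chi_{DP}(G)$ is known to exceed it by one for some graphs, and greedy coloring gives $\chi_{DP}(G) \leq 2AT(G)-1$. We improve both bounds by a constant factor. The complete multipartite graph with $n$ parts of size two has Alon-Tarsi number $n$ and DP-chromatic number at least $(4n-1)/3$, while every graph satisfies $\chi_{DP}(G) \leq (7/4+o(1))AT(G)$. The upper bound comes from an orientation theorem that holds for all covers: a graph with an orientation of maximum outdegree $d$ satisfies $\chi_{DP}(G) \leq (3/2+o(1))d + \chi(G)/4$. The same method proves, asymptotically, the conjecture of Bernshteyn and Kostochka that Shannon's edge coloring theorem holds for DP-coloring.
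\end{abstract}

\section{Introduction}\label{intro}

Graphs in this paper are finite and simple, and multigraphs are loopless. For a vertex $v$ of a graph $G$, we denote its neighborhood by $N_G(v)$ and its degree by $d_G(v)$. The maximum degree of $G$ is $\Delta(G)$, its clique number is $\omega(G)$, and its chromatic number is $\chi(G)$. For $Y \subseteq V(G)$, the number of edges in the induced subgraph $G[Y]$ is $e(Y)$. We let $[k] = \{1, \ldots, k\}$.

The edges of a digraph are called \emph{arcs}, and $v \to u$ is the arc with tail $v$ and head $u$. A digraph has no loops or repeated arcs, but it may contain both $v \to u$ and $u \to v$. Paths and cycles in digraphs are directed. The outdegree of $v$ in a digraph $\Gamma$ is $d^+_\Gamma(v)$.

\subsection{The Alon-Tarsi Number and List Coloring}

The \emph{list chromatic number} $\chi_\ell(G)$ is the least $k$ such that $G$ has a proper coloring from any assignment of lists of $k$ colors to its vertices. If $V(G) = \{v_1, \ldots, v_n\}$, the \emph{graph polynomial} of $G$ is
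$$f_G = \prod_{v_iv_j \in E(G),\; i<j} (x_i - x_j) \in \R[x_1, \ldots, x_n].$$
The \emph{Alon-Tarsi number} $AT(G)$ is the least $k$ for which some monomial with all exponents below $k$ has a nonzero coefficient in $f_G$. The Alon-Tarsi Theorem~\cite{AT92}, a consequence of the Combinatorial Nullstellensatz~\cite{A99}, gives
$$\chi(G) \leq \chi_\ell(G) \leq AT(G).$$
Each monomial of $f_G$ records the outdegrees of an orientation of $G$. So $G$ has an orientation with maximum outdegree at most $AT(G)-1$.

\subsection{DP-coloring and the Graph Polynomial}

DP-coloring, or correspondence coloring, is due to Dvo\v{r}\'{a}k and Postle~\cite{DP15}. A \emph{cover} $\cH = (L,H)$ of $G$ consists of pairwise disjoint, possibly empty, \emph{lists} $L(v)$ for $v \in V(G)$, and a graph $H$ on their union. For each $uv \in E(G)$ the edges of $H$ between $L(u)$ and $L(v)$ form a matching, and $H$ has no other edges. (It is convenient here to put no edges inside the lists.) The vertices of $H$ are called \emph{colors}. An \emph{$\cH$-coloring} chooses a color $\phi(v) \in L(v)$ for each $v$ so that no two chosen colors are adjacent in $H$. A cover is \emph{$k$-fold} if all its lists have size $k$. The \emph{DP-chromatic number} $\chi_{DP}(G)$ is the least $k$ such that every $k$-fold cover of $G$ has a coloring. It is always at least $\chi_\ell(G)$.

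Even cycles show that $\chi_{DP}(G) \leq AT(G)$ can fail. Bernshteyn and Kostochka~\cite{BK17} showed that two well-known applications of orientations, to planar bipartite graphs and to line graphs of bipartite graphs, also fail for DP-coloring. Kaul and Mudrock~\cite{KM20} recovered the polynomial method for \emph{good} covers, in which the lists lie in a finite field and every matching is a translation. They also gave a sufficient algebraic condition for $\chi_{DP}(G) \leq 3$, and they asked for algebraic conditions that imply $\chi_{DP}(G) \leq t$ when $t>3$.

This raises a basic question: how much does $AT(G)$ say about $\chi_{DP}(G)$? A graph with an orientation of maximum outdegree $d$ is $2d$-degenerate, so greedy coloring gives
$$\chi_{DP}(G) \leq 2AT(G) - 1.$$
In the other direction, Culver and Hartke~\cite{CH22} constructed graphs of arbitrarily large Alon-Tarsi number with $\chi_{DP}(G) = AT(G)+1$. As far as we know, no larger difference has been exhibited, and the factor 2 has not been lowered.

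\subsection{Outline of the Results}

In Section~\ref{lower} we show that the Alon-Tarsi Theorem fails for DP-coloring by a constant factor. Let $K_{2*n}$ be the complete multipartite graph with $n$ parts of size two.

\begin{thm}\label{thm:lower}
For every $n \geq 1$, $AT(K_{2*n}) = n$ and $\chi_{DP}(K_{2*n}) \geq (4n-1)/3$.
\end{thm}

Our main result is that a nonzero coefficient of $f_G$ nevertheless beats the greedy bound by a constant factor, for every graph and every cover.

\begin{thm}\label{thm:AT}
For every $\eps>0$, every graph $G$ with $AT(G)$ sufficiently large satisfies
$$\chi_{DP}(G) \leq \left(\tfrac74 + \eps\right) AT(G).$$
If $G$ is also regular, then $\chi_{DP}(G) \leq (\frac32+\eps)AT(G)$.
\end{thm}

The first bound follows from an orientation theorem in which the parity condition of Alon and Tarsi is replaced by a term involving the chromatic number.

\begin{thm}\label{thm:orient}
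For every $\eps>0$ there is a $d_0$ with the following property. If $d \geq d_0$ and $G$ has an orientation with maximum outdegree at most $d$, then
$$\chi_{DP}(G) \leq \left(\tfrac32+\eps\right) d + \tfrac14\, \chi(G).$$
\end{thm}

This is asymptotically tight for complete graphs. In terms of the maximum average degree $\mathrm{mad}(G)$, it says that $\chi_{DP}(G) \leq (\frac34+o(1))\,\mathrm{mad}(G) + \frac14 \chi(G)$. The closest earlier result that we know is due to Kelly and Postle~\cite{KP23}, who build on work of Reed~\cite{R98} and of Kostochka and Stiebitz~\cite{KS00}. They proved that $\chi_\ell(G) \leq \lceil (1-c)(\mathrm{mad}(G)+1) + c\,\omega(G) \rceil$ for some small $c>0$, provided $\omega(G) \leq \mathrm{mad}(G) - \log^{10} \mathrm{mad}(G)$. Their bound has $\omega(G)$ where ours has $\chi(G)$, but it concerns list coloring.

Borodin, Kostochka, and Woodall~\cite{BKW97} used orientations to extend Shannon's bound to list edge coloring. Bernshteyn and Kostochka~\cite{BK17} conjectured that it also extends to DP-coloring: the line graph of a multigraph of maximum degree $m$ has DP-chromatic number at most $3m/2$. Here the line graph is a simple graph. For simple graphs, Molloy and Postle~\cite{MP22} proved the stronger asymptotic bound $(1+o(1))m$. We prove the conjecture asymptotically for all multigraphs.

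\begin{thm}\label{thm:shannon}
For every $\eps>0$ and all sufficiently large $m$, the line graph $G$ of any multigraph of maximum degree at most $m$ satisfies $\chi_{DP}(G) \leq (\frac32+\eps)m$.
\end{thm}

A triangle with all multiplicities $\lfloor m/2 \rfloor$ shows that $3/2$ cannot be lowered. All three upper bounds come from one statement about covers that have no coloring. We prove it in Section~\ref{closed} and apply it in Section~\ref{apps}.

\begin{thm}\label{thm:core}
For every $\eps>0$ the following holds for all sufficiently large $\Delta$. Let $G$ be a graph with $\Delta(G) \leq \Delta$ whose vertex set is partitioned into independent sets, called \emph{classes}. For $u \in V(G)$, let $q(u)$ be the largest size of a subset of $N_G(u)$ that meets each class at most once and contains at most $\Delta \ln \Delta$ nonadjacent pairs. If $\cH = (L,H)$ is a cover of $G$ with no $\cH$-coloring, then there is a nonempty $Y \subseteq V(G)$ such that
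$$\sum_{v \in Y} \big(2|L(v)| - d_G(v)\big) \leq \min \Big\{ 2e(Y),\; \sum_{v \in Y} q(v) \Big\} + \eps \Delta |Y|.$$
\end{thm}

We do not determine the best constant in Theorem~\ref{thm:AT}. Our results place it between $4/3$ and $7/4$, and between $4/3$ and $3/2$ for regular graphs. We also do not know whether the bound in Theorem~\ref{thm:orient} can be lowered to $(1+\eps)d + \chi(G)/2$, which would give $3/2$ for all graphs. The exact form of the conjecture of Bernshteyn and Kostochka remains open.

\section{A Linear Gap}\label{lower}

The equality $AT(K_{2*n})=n$ is known~\cite{HWZ12}. We repeat the short proof because the value of the coefficient is of interest. The cover below is related to the construction of Frankl and F\"uredi~\cite{FF84} from points on a circle.

\begin{customthm}{\bf \ref{thm:lower}}
For every $n \geq 1$, $AT(K_{2*n}) = n$ and $\chi_{DP}(K_{2*n}) \geq (4n-1)/3$.
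\end{customthm}

\begin{proof}
Let $G = K_{2*n}$ have parts $\{u_i,v_i\}$ for $i \in [n]$, and order its vertices $u_1,v_1,\ldots,u_n,v_n$. The degree of $f_G$ is $2n(n-1)$. By the coefficient formula of Schauz~\cite{S08}, the coefficient of the monomial with all exponents equal to $n-1$ is
$$\sum_{p : V(G) \to [n]} f_G(p) \prod_{w \in V(G)} \; \prod_{a \in [n] - \{p(w)\}} (p(w)-a)^{-1}.$$
Only proper colorings contribute. These have the form $p(u_i)=p(v_i)=\pi(i)$ for a permutation $\pi$, and then both the numerator and the denominator equal $\prod_{i<j} (\pi(i)-\pi(j))^4$. So the coefficient is $n!$. Since $\chi(G)=n$, we have $AT(G)=n$.

Now fix $k$. Split $[k]$ into the pairs $\{1,2\}, \{3,4\}, \ldots$, with $k$ left over if it is odd. Let $\sigma$ exchange the two elements of each pair and fix the leftover element. Put $L(w) = \{w\} \times [k]$. On each edge $u_iv_j$ with $i>j$, match $(u_i,a)$ with $(v_j,\sigma(a))$ for all $a \in [k]$. On every other edge, match colors with equal second coordinates.

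Suppose this cover has a coloring, and call the second coordinate of the color of $w$ its \emph{label}. We claim that at most three vertices have labels in any one pair $\{a,b\}$. Since $u_1, \ldots, u_n$ have distinct labels, as do $v_1, \ldots, v_n$, we may assume that $u_i$ has label $a$ and $u_j$ has label $b$ for some $i<j$. If $l>i$, then the edge $u_iv_l$ prevents $v_l$ from having label $a$. If $l \leq i$, then $l<j$, and the edge $u_jv_l$ prevents $v_l$ from having label $\sigma(b)=a$. So at most one $v_l$ has a label in $\{a,b\}$, which proves the claim.

A leftover label is used at most twice. Hence $2n \leq (3k+1)/2$, and so $k \geq (4n-1)/3$.
\end{proof}

The cases $n=2$ and $n=3$ are the 4-cycle and the square of the 6-cycle, both discussed in~\cite{KM20}. When $k$ is even, our cover is good: take the pairs to be cosets of $\{0,1\}$ in a large enough field of characteristic 2. By contrast, $n!$ is nonzero modulo every prime $p>n$, so the theorem of Kaul and Mudrock~\cite{KM20} colors every good $n$-fold cover of $K_{2*n}$ over $\mathbb{F}_p$. Thus the choice of field can change the number of colors needed by a constant factor.

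\section{Covers with No Coloring}\label{closed}

In this section we prove Theorem~\ref{thm:core}. We color all vertices but one, and we draw an arc $v \to u$ when $u$ is the only vertex that keeps $v$ from using some color. If two arcs into $u$ come from nonadjacent colors, then uncoloring $u$ lets two vertices take new colors. This exchange is the one behind Fajtlowicz's bound on the independence number~\cite{F84}, and Rabern~\cite{R07} studied the same digraph for ordinary coloring.

To turn an exchange into a full coloring, we must shift colors along two paths that may be very long, and the new colors on these paths must not conflict. We remove the conflicts by working in a sparse random sample of the vertices. We find a well-connected part of the sample, and then transfer it back to $G$.

\subsection{A Lemma on Digraphs}

\begin{lem}\label{lem:digraph}
For every $\eta \in (0,1)$ the following holds for all sufficiently large $D$. Let $\Gamma$ be a digraph in which all indegrees are at most $D$, all outdegrees lie between $\eta D$ and $D$, and every vertex can be reached from a vertex $r$. Then there is a nonempty $S \subseteq V(\Gamma)$ such that:
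\begin{enumerate}
\item[(i)] every vertex of $S$ lies on a cycle;
\item[(ii)] for all distinct $u,a,b \in S$ there are two vertex-disjoint paths from $\{r,u\}$ to $\{a,b\}$;
\item[(iii)] at most $\eta D |S|$ arcs leave $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Lambda = \eta D/4$. For $v \in A \subseteq V(\Gamma)$, let $\lambda_A(v)$ be the number of out-neighbors of $v$ outside $A$, and let $\|A\| = (\sum_{v \in A} \lambda_A(v)^2)^{1/2}$. Since $\|V(\Gamma)\|=0$, we may choose a minimal nonempty set $A$ with $\|A\| \leq \Lambda$. We will use the triangle inequality for the Euclidean norm, together with the fact that the indicator vector of the in-neighbors of a vertex has norm at most $\sqrt{D}$.

A sink strong component of $\Gamma[A]$ has norm at most $\|A\|$, so $\Gamma[A]$ is strongly connected. Also $|A| \geq 2$, since all outdegrees exceed $\Lambda$. Take a shortest path from $r$ to $A$, and let $c$ be its last vertex. Let $K$ be the vertex set of a sink strong component of $\Gamma[A - \{c\}]$. Then $\|K\| \leq \Lambda + \sqrt{D}$, and $\lambda_K(v) \leq \Lambda+1$ for all $v \in K$.

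All paths in this paragraph lie in $\Gamma[A]$. Call $z \in A-\{c\}$ a \emph{gate} if no vertex other than $c$ and $z$ lies on every path from $c$ to $z$. For a gate $z$, let $B_z$ be the set of $v$ such that $z$ lies on every path from $c$ to $v$. These sets partition $A-\{c\}$. Indeed, given a path from $c$ to $v \neq c$, its first vertex after $c$ that lies on all such paths is a gate. If two gates $z,z'$ lay on all such paths, with $z$ before $z'$ on the given one, then we could reach $z'$ while avoiding $z$ and continue to $v$, which is impossible. Note also that every arc from $A - B_z$ to $B_z$ has head $z$.

The set $K$ is not contained in a single $B_z$. Otherwise $K$ and $A-B_z$ would be disjoint nonempty proper subsets of $A$. Within $A$, the arcs leaving the first all end at $c$, and those leaving the second all end at $z$. So one of the two would have norm at most $\Lambda/\sqrt2 + \sqrt{D} \leq \Lambda$, contrary to minimality.

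Call the nonempty sets $K \cap B_z$ \emph{parts}. There are at least two parts and $K$ is strongly connected, so each part contains its gate. Let $S$ be the set of these gates. Then (i) holds.

For (ii), we check that no single vertex $w$ separates $\{c,u\}$ from $\{a,b\}$ in $\Gamma[A]$. If $w=c$, then $u$ reaches $a$ inside $K$. If $w \neq c$, then one of the gates $a,b$ differs from $w$, and $c$ reaches it while avoiding $w$. Menger's theorem gives two disjoint paths from $\{c,u\}$ to $\{a,b\}$ in $\Gamma[A]$, and we prepend the path from $r$ to $c$.

For (iii), call a part \emph{big} if it has more than $\Lambda$ vertices. All parts $P$ but at most one satisfy $\sum_{v \in P} \lambda_K(v)^2 \leq \|K\|^2/2$. Suppose such a part is big and sends at most $D^{1.1}$ arcs to $K-P$. Delete the at most $D^{0.4}$ vertices of $P$ with more than $D^{0.7}$ out-neighbors in $K-P$. The remaining set $P'$ is nonempty, and
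$$\|P'\| \leq \frac{\Lambda+\sqrt{D}}{\sqrt2} + \sqrt{D^{1.1} D^{0.7}} + D^{0.4}\sqrt{D} \leq \Lambda,$$
contrary to minimality. Arcs between different parts end in $S$, so there are at most $D|S|$ of them. It follows that the number of big parts is at most $1 + D^{-0.1}|S|$, which is less than $|S|$.

The gate of a part that is not big has at most $2\Lambda+1$ out-neighbors outside $S$. Since such a part exists, $|S| \geq \eta D/2 - 1$. The number of arcs leaving $S$ is therefore at most
$$(2\Lambda+1)|S| + D(1+D^{-0.1}|S|) \leq \eta D|S|,$$
as required.
\end{proof}

\subsection{The Recoloring Digraph}\label{setup}

For the rest of this section, fix $\eps$, $\Delta$, $G$, and $\cH$ as in Theorem~\ref{thm:core}, with $\eps<1$. Put
$$\delta = \frac{\eps}{7}, \qquad \gamma = \frac{\eps\delta^2}{250}, \qquad \beta = \frac{\gamma}{10}, \qquad \eta = \gamma^2.$$
Asymptotic notation refers to $\Delta \to \infty$ with $\eps$ fixed, and it is uniform in $G$ and $\cH$.

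Let $t(v) = 2|L(v)|-d_G(v)$. Passing to an induced subgraph does not decrease $t$ and does not increase $q$. So we may assume that every proper induced subgraph of $G$ can be colored from $\cH$. Then $|L(v)| \leq d_G(v)$, and hence $t(v) \leq \Delta$. If $t(v) \leq \eps\Delta$ for some $v$, then we may take $Y=\{v\}$. Thus we assume
$$\eps\Delta < t(v) \leq \Delta \qquad \text{for all } v \in V(G).$$

A class is \emph{heavy at} a vertex $w$ if it contains more than $\ln^2\Delta$ neighbors of $w$. Two distinct vertices of the same class are \emph{partners} if they have at least $\beta\Delta$ common neighbors at which that class is not heavy. Two colors are \emph{tangled} if $H$ contains at least $\beta^2\Delta^2$ walks of length three between them.

\begin{obs}\label{obs:partners}
Every vertex has at most $\beta^{-1}\ln^2\Delta$ partners. Every color is tangled with at most $\beta^{-2}$ colors from any one list.
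\end{obs}

\begin{proof}
At most $\Delta\ln^2\Delta$ paths of length two lead from a vertex $v$ to its own class through a vertex at which that class is not heavy. At most $\Delta^2$ walks of length three lead from a given color to a given list, since the last step is determined.
\end{proof}

Fix a vertex $r$. Among all colorings $\phi$ of $G-r$ from $\cH$, choose one that minimizes the number of pairs of partners $v,v' \neq r$ for which $\phi(v)$ and $\phi(v')$ are tangled. We call the members of such a pair \emph{tangled vertices}.

A vertex $u \neq r$ \emph{blocks} a color $x$ if $\phi(u)$ is adjacent to $x$. A color is \emph{free} if it is not used by $\phi$ and no vertex blocks it. Define a digraph $\Gamma$ on $V(G)$ by putting $v \to u$ whenever some color in $L(v)$ is blocked by $u$ and by no other vertex. This color is the unique neighbor of $\phi(u)$ in $L(v)$, and we denote it by $x_{vu}$. Every arc joins two neighbors in $G$, and no arc has head $r$. If $L(v)$ contains $h(v)$ free colors, then, since each neighbor of $v$ blocks at most one color in $L(v)$,
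$$d_G(v) \geq d^+_\Gamma(v) + 2\big(|L(v)|-1-h(v)-d^+_\Gamma(v)\big).$$
Equivalently,
\begin{equation}\label{eq:outdeg}
d^+_\Gamma(v) \geq t(v) - 2h(v) - 2.
\end{equation}

The \emph{cell} of $v$ is $C(v) = \{x_{av} : a \to v\}$. Cells are pairwise disjoint and have size at most $\Delta$. A color \emph{shadows} $v$ if it has at least $\beta\Delta$ neighbors in $C(v)$. A vertex $v$ \emph{shadows} a vertex $v'$ if at least $\beta\Delta$ colors of $C(v)$ shadow $v'$.

A \emph{fork} is a pair of distinct arcs $v \to u$ and $v' \to u$ such that $x_{vu}$ and $x_{v'u}$ are nonadjacent. Its \emph{head} is $u$, and its \emph{tails} are $v$ and $v'$. It is \emph{obstructed} if $x_{v'u}$ shadows $v$, or $x_{vu}$ shadows $v'$, or one tail shadows the other.

\begin{lem}\label{lem:obstructed}
Let $Y \subseteq V(G)$. The number of obstructed forks with both tails in $Y$ is $O(\Delta|Y|)$. The number of these whose tails are partners and are not tangled vertices is $O(|Y|\ln^2\Delta)$.
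\end{lem}

\begin{proof}
Fix $v \in Y$. The degrees of the colors in $C(v)$ sum to at most $\Delta^2$. So at most $\Delta/\beta$ colors shadow $v$, and each of them serves as $x_{v'u}$ in at most one fork whose other tail is $v$. Since cells are disjoint, $v$ shadows at most $\beta^{-2}$ vertices, and any two vertices are the tails of at most $\Delta$ forks. This proves the first bound.

If $v$ shadows $v'$, then $\phi(v)$ and $\phi(v')$ are tangled. So in the forks of the second kind neither tail shadows the other, and we may name the tails so that $x_{v'u}$ shadows $v$. The colors of one list have disjoint neighborhoods, so at most $1/\beta$ of them shadow $v$. The second bound now follows from Observation~\ref{obs:partners}.
\end{proof}

Given $Y \subseteq V(G)$, we call $u \in Y$ \emph{bad for $Y$} if one of the following holds:
\begin{enumerate}
\item[(B1)] $u$ has more than $\delta\Delta$ out-neighbors outside $Y$;
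\item[(B2)] $h(u) > 5\sqrt{\Delta}$;
\item[(B3)] $u$ is a tangled vertex;
\item[(B4)] $u$ is the head of at least $\delta\Delta$ unobstructed forks whose tails are all distinct and lie in $Y$.
\end{enumerate}
Our goal is a set with few bad vertices.

\begin{lem}\label{lem:enough}
If $Y$ is nonempty and at most $\delta|Y|$ vertices are bad for $Y$, then $Y$ satisfies the conclusion of Theorem~\ref{thm:core}.
\end{lem}

\begin{proof}
Let $Y'$ consist of the vertices of $Y$ that are not bad, and let $N$ be the number of arcs of $\Gamma[Y']$. The bad vertices contribute at most $\delta\Delta|Y|$ to $\sum_{v \in Y} t(v)$, and they are the heads of at most $\delta\Delta|Y|$ arcs. So~\eqref{eq:outdeg}, (B1), and (B2) give
$$\sum_{v \in Y} t(v) \leq N + (3\delta+o(1))\Delta|Y|.$$
Clearly $N \leq 2e(Y)$. Since $\eps = 7\delta$, it remains to prove that
\begin{equation}\label{eq:capacity}
N \leq \sum_{u \in Y} q(u) + (3\delta+o(1))\Delta|Y|.
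\end{equation}

For $u \in Y'$, take a maximal family of unobstructed forks with head $u$ and distinct tails in $Y'$. By (B4) it has fewer than $2\delta\Delta$ tails. Let $Q_u$ be the set of the other in-neighbors of $u$ in $Y'$. Any two vertices of $Q_u$ that are nonadjacent in $G$ are the tails of an obstructed fork with head $u$. By Lemma~\ref{lem:obstructed} and (B3), for all but $o(|Y|)$ vertices $u \in Y'$, the set $Q_u$ contains at most $\Delta\ln\Delta$ nonadjacent pairs and at most $\sqrt\Delta$ pairs of partners. We show that $|Q_u| \leq q(u) + \delta\Delta$ for each such $u$, which implies~\eqref{eq:capacity}.

We may assume $|Q_u| > \delta\Delta$. Let $\mu_i$ be the number of vertices of $Q_u$ in the $i$th class. Classes are independent, so $\sum_i \mu_i^2 \leq 3\Delta\ln\Delta$. At most $\Delta/\ln^2\Delta$ classes are heavy at any given vertex. By the Cauchy-Schwarz inequality, these classes contain at most $\Delta\sqrt{3/\ln\Delta} = o(\Delta)$ vertices of $Q_u$. Hence all but $o(\Delta)$ vertices $v \in Q_u$ have both of the following properties: $v$ is adjacent to all but at most $\delta\Delta/4$ vertices of $Q_u$, and the class of $v$ is heavy at no more than $\delta\Delta/4$ vertices of $Q_u$.

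Two such vertices in the same class have at least $\delta\Delta/4 \geq \beta\Delta$ common neighbors at which their class is not heavy, so they are partners. Thus, by deleting $o(\Delta)$ vertices from $Q_u$, we obtain a subset of $N_G(u)$ that meets each class at most once. This gives $|Q_u| \leq q(u)+o(\Delta)$.
\end{proof}

\subsection{A Random Sample}

Put
$$\rho = \Delta^{-3/4}, \qquad M = \rho\Delta = \Delta^{1/4}, \qquad J = \lceil \sqrt{M}\, \rceil.$$
We will choose a set $R \subseteq V(G)$ of density about $\rho$. Three groups of definitions are needed to state its properties.

First, two colors \emph{clash} if they are adjacent, or if they are tangled and lie in the lists of two partners. Given $R$, let $x \in L(v)$ be free or of the form $x_{vu}$. We call $x$ \emph{spoiled} if
\begin{itemize}
\item $x$ clashes with $x_{ab}$ for some arc $a \to b$ such that $a,b \in R$ and $b$ does not block $x$; or
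\item $x$ is tangled with $\phi(v')$ for some partner $v' \neq r$ of $v$.
\end{itemize}
Otherwise $x$ is \emph{clean}. An arc $v \to u$ is spoiled or clean according as $x_{vu}$ is.

Second, the \emph{test sets at $v$} are the sets
\begin{align*}
T(v,x) &= \{a : a \to v \text{ and } x_{av} \text{ is adjacent to } x\}, && \text{for colors $x$ that do not shadow $v$},\\
T(v,v') &= \{a : a \to v \text{ and } x_{av} \text{ shadows } v'\}, && \text{for vertices $v'$ that $v$ does not shadow}.
\end{align*}
Each is a subset of $N_G(v)$ of size less than $\beta\Delta$, and at most $2\Delta^2$ of them are nonempty.

Third, for $X \subseteq V(G)$, let $n_X(y)$ be the number of in-neighbors of $y$ in $X$, and put
$$Y_X = \{y : n_X(y) \geq 2\gamma M/J\}.$$
Define $g^1_X, g^2_X : V(G) \to [0,1]$ as follows. Let $g^1_X(y) = n_X(y)J/M$ if $n_X(y) \leq 4\gamma M/J$, and let $g^1_X(y)=0$ otherwise. Let $g^2_X$ be the indicator function of the set of vertices that are bad for $Y_X$. Neither function depends on $R$.

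\begin{lem}\label{lem:sample}
There is a set $R \subseteq V(G)$ containing $r$ with the following properties.
\begin{enumerate}
\item[(R1)] For every $v$, we have $|R \cap N_G(v)| \leq 2M$, and $|R \cap T| \leq 2\beta M$ for each test set $T$ at $v$. If $d^+_\Gamma(v) \geq \eps\Delta/2$, then $v$ has at least $\eps M/3$ out-neighbors in $R$.
\item[(R2)] For every $v$, the list $L(v)$ contains at most $5\sqrt\Delta$ spoiled colors, and at most $\ln^3\Delta$ spoiled arcs go from $v$ to $R$.
\item[(R3)] For every $X \subseteq V(G)$ and $i \in \{1,2\}$,
$$\frac{\rho}{2} \sum_{y \in V(G)} g^i_X(y) \leq \sum_{y \in R} g^i_X(y) + |X|\ln^2\Delta.$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $r$ in $R$, and put every other vertex in $R$ independently with probability $\rho$. All distances below are measured in $G$. Let $E_1(v)$ be the event that (R1) fails at $v$. By the Chernoff bound, its probability is at most $\exp(-\ln^2\Delta)$.

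Call a set \emph{sparse near $v$} if it contains at most $2M$ neighbors of each vertex within distance two of $v$. For such a set, Observation~\ref{obs:partners} shows that the number of colors in $L(v)$ that clash with the color of an arc inside the set is at most
$$(2M)^2 + \beta^{-1}\ln^2\Delta \cdot 2M \cdot \beta^{-2} = (4+o(1))\sqrt\Delta.$$
At most $\beta^{-3}\ln^2\Delta$ colors in $L(v)$ are spoiled for the second reason in the definition. So the first part of (R2) follows from (R1).

Let $E_2(v)$ be the event that $R$ is sparse near $v$ and more than $\ln^3\Delta$ spoiled arcs go from $v$ to $R$. Put $j = \lceil \frac12 \ln^3\Delta \rceil$. On this event there are $j$ vertices $u \in R$ such that $x_{vu}$ clashes with some $x_{ab}$, where $a,b \in R$ and $b \neq u$. We also have $a \neq u$, because $u$ is not a partner of $v$ and the only neighbor of $x_{vu}$ in $L(u)$ is $\phi(u)$.

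Split $R$ into $R'$ and $R''$ by fair coin flips, except that $r$ goes to $R''$. Each of the $j$ triples $(u,a,b)$ has $u \in R'$ and $a,b \in R''$ with probability at least $1/8$. Hence, given $E_2(v)$, at least $j/16$ of them do so with probability at least $1/16$. On the other hand, condition on any $R''$ that is sparse near $v$. There are at most $5\sqrt\Delta$ vertices $u$ for which $x_{vu}$ clashes with the color of an arc inside $R''$, and they lie in $R'$ independently, each with probability at most $\rho$. Therefore
$$\Pr(E_2(v)) \leq 16 \big(5\rho\sqrt\Delta\big)^{j/16} \leq \exp(-\ln^2\Delta).$$

For (R3), note that $g^i_X(y)=0$ unless $y$ has a neighbor in $X$, and that $g^i_X(y)$ depends only on the vertices of $X$ within distance two of $y$. Call a nonempty set a \emph{cluster} if it becomes connected when we join its pairs at distance at most four. Then $g^i_X$ is the sum of the functions $g^i_{X'}$ over the maximal clusters $X' \subseteq X$. So it suffices to prove (R3) for clusters. Since $e^{-s} \leq 1-s/2$ for $s \in [0,1]$,
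$$\mathbb{E} \exp\Big(-\sum_{y \in R} g^i_X(y)\Big) \leq \exp\Big(-\frac\rho2 \sum_{y \in V(G)} g^i_X(y)\Big).$$
By Markov's inequality, the event $E_3^i(X)$ that (R3) fails for $i$ and the cluster $X$ has probability at most $\exp(-|X|\ln^2\Delta)$.

Attach $E_1(v)$ and $E_2(v)$ to the cluster $\{v\}$, and attach $E_3^1(X)$ and $E_3^2(X)$ to $X$. An event attached to $X$ is determined by the choices within distance three of $X$. Give it the weight $\xi = \Delta^{-13|X|}$. Each vertex lies in at most $(e\Delta^4)^s \leq \Delta^{5s}$ clusters of size $s$, and at most $\Delta^7|X|$ vertices are within distance six of $X$. So the events that share a variable with an event attached to $X$ have total weight at most
$$4\Delta^7|X| \sum_{s \geq 1} \Delta^{-8s} \leq |X|/2.$$
The product of the factors $1-\xi$ over these events is thus at least $e^{-|X|}$. Since
$$\exp(-|X|\ln^2\Delta) \leq \Delta^{-13|X|}e^{-|X|},$$
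the general Lov\'asz Local Lemma~\cite[Lemma 5.1.1]{AS16} shows that with positive probability none of the events occurs.
\end{proof}

Fix such a set $R$. Let $\Gamma^*$ be obtained from $\Gamma[R]$ by deleting the spoiled arcs and then deleting the vertices that cannot be reached from $r$. By the definition of a clean arc, the colors of two arcs of $\Gamma^*$ with different heads do not clash. To \emph{shift along} a set of arcs with distinct tails is to give $v$ the color $x_{vu}$ for each arc $v \to u$ in the set. If every head also receives a new color, then no new color is adjacent to a color that was left in place.

\begin{lem}\label{lem:S}
There is a nonempty $S \subseteq R - \{r\}$ with the following properties.
\begin{enumerate}
\item[(S1)] At most $3\eta M|S|$ arcs of $\Gamma$ go from $S$ to $R-S$.
\item[(S2)] Every $v \in S$ has $h(v) \leq 5\sqrt\Delta$ and $d^+_\Gamma(v) \geq \eps\Delta/2$, and is not a tangled vertex.
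\item[(S3)] There is no unobstructed fork with head in $S$ such that both of its arcs are clean, and each of its tails lies outside $R$ and receives at least $\gamma M/2$ clean arcs from $S$.
\end{enumerate}
\end{lem}

\begin{proof}
No vertex $v$ of $\Gamma^*$ has a clean free color. Otherwise we could shift along a path from $r$ to $v$ in $\Gamma^*$ and give $v$ that color, obtaining an $\cH$-coloring of $G$. By (R2) and~\eqref{eq:outdeg}, every vertex of $\Gamma^*$ therefore has $h(v) \leq 5\sqrt\Delta$ and $d^+_\Gamma(v) \geq \eps\Delta/2$. By (R1) and (R2), its outdegree in $\Gamma^*$ is at least $\eps M/4 \geq 2\eta M$. Let $S$ be given by Lemma~\ref{lem:digraph}, applied to $\Gamma^*$ with $D=2M$. Then $r \notin S$, since $r$ lies on no cycle. At most $(2\eta M + \ln^3\Delta)|S|$ arcs of $\Gamma$ go from $S$ to $R-S$, which gives (S1).

Each $v \in S$ lies on a cycle of $\Gamma^*$. Shifting along this cycle gives another coloring of $G-r$. Since the arcs are clean, no vertex of the cycle is a tangled vertex in the new coloring. Pairs of partners off the cycle are unaffected. By the choice of $\phi$, no vertex of the cycle was a tangled vertex before the shift. This proves (S2).

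Suppose that $v \to u$ and $v' \to u$ form a fork as in (S3). We use (R1) and the inequality $\gamma M/2 > 4\beta M+2$ to make two choices. First choose a clean arc $a \to v$ with
$$a \in S - \big(T(v,x_{v'u}) \cup T(v,v') \cup \{u\}\big).$$
Then $x_{av}$ does not shadow $v'$, so we can choose a clean arc $b \to v'$ with
$$b \in S - \big(T(v',x_{vu}) \cup T(v',x_{av}) \cup \{u,a\}\big).$$
The four colors $x_{av}, x_{bv'}, x_{vu}, x_{v'u}$ are pairwise nonadjacent. Indeed, the only neighbor of $x_{av}$ in $L(v)$ is $\phi(v)$, and the only neighbor of $x_{bv'}$ in $L(v')$ is $\phi(v')$. The other four pairs are covered by the definition of a fork and by the choices of $a$ and $b$.

Take two disjoint paths from $\{r,u\}$ to $\{a,b\}$ in $\Gamma^*$. Shift along their arcs and along $a \to v$, $b \to v'$, $v \to u$, and $v' \to u$. The tails of these arcs are distinct, and they include $r$ and all the heads. The arcs of the two paths have distinct heads, none of which is $u$, $v$, or $v'$. Since every arc used is clean, the new colors are pairwise nonadjacent. We have obtained an $\cH$-coloring of $G$, a contradiction.
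\end{proof}

\subsection{From the Sample to the Graph}

The set $S$ depends on $R$, so the sample need not be representative of a set defined from $S$. We deal with this by describing the out-neighborhood of $S$ through a much smaller subset of $S$, for which the error term in (R3) is negligible. This is the fingerprint idea of the container method, which goes back to Kleitman and Winston~\cite{KW82}.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By (R1), $n_S(y) \leq 2M$ for every $y$. There is a partition $S = X_1 \cup \cdots \cup X_J$ such that
\begin{equation}\label{eq:partition}
\left| n_{X_i}(y) - \frac{n_S(y)}{J} \right| \leq \frac{\gamma M}{J} \qquad \text{for all } y \in V(G) \text{ and } i \in [J].
\end{equation}
Indeed, in a uniformly random partition each of these inequalities fails with probability $\exp(-\Omega(\sqrt M))$ and shares a variable with at most $J\Delta^2$ others, so the Local Lemma applies. Let $X$ be a smallest part, so that $|X| \leq |S|/J$, and put $Y = Y_X$. By~\eqref{eq:partition},
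\begin{equation}\label{eq:Y}
n_S(y) \geq \gamma M \;\text{ for } y \in Y, \qquad n_S(y) < 3\gamma M \;\text{ for } y \notin Y.
\end{equation}
We show that $Y$ satisfies the hypothesis of Lemma~\ref{lem:enough}.

\medskip
\noindent\emph{Step 1: most arcs from $S$ end in $Y$.} Let $g = \frac{M}{J}\sum_{i=1}^J g^1_{X_i}$. Then $g(y) \leq \min\{n_S(y), 4\gamma M\}$ for all $y$. By~\eqref{eq:partition} and~\eqref{eq:Y}, $g(y)=n_S(y)$ for $y \notin Y$. Summing (R3) over the parts and using (S1), we get
$$\frac\rho2 \sum_{y \notin Y} n_S(y) \leq \sum_{y \in R} g(y) + \frac{M}{J}|S|\ln^2\Delta \leq (4\gamma + 3\eta + o(1))M|S| \leq 5\gamma M|S|.$$
So at most $10\gamma\Delta|S|$ arcs go from $S$ to $V(G)-Y$. By (S2), the number of arcs from $S$ to $Y$ is then between $\eps\Delta|S|/4$ and $\Delta|S|$. It is also between $\gamma M|Y|$ and $2M|Y|$. Hence $Y$ is nonempty and
\begin{equation}\label{eq:size}
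\gamma\rho|Y| \leq |S| \leq \frac{8\rho}{\eps}|Y|.
\end{equation}

\medskip
\noindent\emph{Step 2: few bad vertices lie in $R$.} Let $B$ be the set of vertices that are bad for $Y$. By (S1) and~\eqref{eq:Y}, at most $3\eta|S|/\gamma = 3\gamma|S|$ vertices of $Y$ lie in $R-S$. By Step 1, at most $10\gamma|S|/\delta$ vertices of $S$ satisfy (B1). By (S2), none satisfies (B2) or (B3).

Now consider (B4). By (S3), each unobstructed fork with head $u \in S$ and tails in $Y$ contains an arc $v \to u$ of one of the following three kinds.
\begin{itemize}
\item The tail $v$ lies in $R$. By (R1) there are at most $2M|S|$ such arcs.
\item The arc is spoiled. By (R2) and~\eqref{eq:size} there are at most $|Y|\ln^3\Delta \leq \gamma^{-1}\Delta^{3/4}|S|\ln^3\Delta$ such arcs.
\item The tail $v$ receives fewer than $\gamma M/2$ clean arcs from $S$. By~\eqref{eq:Y}, it then receives at least $\gamma M/2$ spoiled arcs from $S$. By (R2) there are at most $10\sqrt\Delta|S|/(\gamma M)$ such vertices, and each sends at most $2M$ arcs to $S$.
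\end{itemize}
Altogether there are $o(\Delta|S|)$ arcs of these kinds. A vertex of $S$ that satisfies (B4) is the head of at least $\delta\Delta$ of them, so there are $o(|S|)$ such vertices. Thus
$$|B \cap R| \leq \left(3\gamma + \frac{10\gamma}{\delta} + o(1)\right)|S|.$$

\medskip
\noindent\emph{Step 3: few vertices are bad.} By (R3) applied to $g^2_X$,
$$\frac\rho2|B| \leq |B \cap R| + \frac{|S|\ln^2\Delta}{J} \leq \frac{14\gamma}{\delta}|S|.$$
With~\eqref{eq:size}, this gives $|B| \leq 224\gamma|Y|/(\delta\eps) \leq \delta|Y|$. Lemma~\ref{lem:enough} completes the proof.
\end{proof}

\section{Applications}\label{apps}

\subsection{Orientations and the Alon-Tarsi Number}

Here we take the classes in Theorem~\ref{thm:core} to be those of a proper $\chi(G)$-coloring, so that $q(u) \leq \chi(G)$ for every $u$. The proof of Theorem~\ref{thm:orient} uses both terms of the minimum in that theorem.

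\begin{customthm}{\bf \ref{thm:orient}}
For every $\eps>0$ there is a $d_0$ with the following property. If $d \geq d_0$ and $G$ has an orientation with maximum outdegree at most $d$, then $\chi_{DP}(G) \leq (\frac32+\eps)d + \frac14\chi(G)$.
\end{customthm}

\begin{proof}
Let $\chi = \chi(G)$ and $k = \chi_{DP}(G)-1$. Greedy coloring gives $k \leq 2d$, and we may assume that $k \geq d$. Take a $k$-fold cover with no coloring, and replace $G$ by a minimal induced subgraph that cannot be colored from it. Let $n = |V(G)|$, so that $|E(G)| \leq dn$. Put $s(v) = d_G(v)-k$, and let $F_0 = \{v : d_G(v) \leq 2k\}$.

Consider any nonempty $F \subseteq F_0$. Color $G-F$, and delete from the lists on $F$ all colors adjacent to a chosen color. The resulting cover of $G[F]$ has no coloring, and its list at $v$ has size at least $d_{G[F]}(v)-s(v)$. Apply Theorem~\ref{thm:core} with $\Delta=2k$ and with $\eps/4$ in place of $\eps$, and bound the minimum by the average of its two terms. This gives a nonempty $Y \subseteq F$ with
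$$\sum_{v \in Y} \big(d_{G[F]}(v) - 2s(v)\big) \leq e(Y) + \frac{\chi + \eps k}{2}|Y|.$$
The number of edges of $G[F]$ that meet $Y$ is $\sum_{v \in Y} d_{G[F]}(v) - e(Y)$. Therefore
$$e(F) - e(F-Y) \leq \sum_{v \in Y} \left(2s(v) + \frac{\chi+\eps k}{2}\right).$$

Starting from $F_0$, remove such sets $Y$ until no vertex is left, and add the resulting inequalities. Each $v \notin F_0$ lies on $d_G(v) \leq 2s(v)$ edges. Hence
$$|E(G)| \leq \sum_{v \in V(G)} \left(2s(v) + \frac{\chi+\eps k}{2}\right) = 4|E(G)| - 2kn + \frac{\chi+\eps k}{2}\,n.$$
It follows that $k \leq \frac32 d + \frac14\chi + \frac14 \eps k \leq (\frac32 + \frac\eps2)d + \frac14\chi$. The theorem follows once $\eps d/2 \geq 1$.
\end{proof}

\begin{customthm}{\bf \ref{thm:AT}}
For every $\eps>0$, every graph $G$ with $AT(G)$ sufficiently large satisfies $\chi_{DP}(G) \leq (\frac74+\eps)AT(G)$. If $G$ is also regular, then $\chi_{DP}(G) \leq (\frac32+\eps)AT(G)$.
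\end{customthm}

\begin{proof}
Let $a = AT(G)$. Then $\chi(G) \leq a$, and $G$ has an orientation with maximum outdegree at most $a-1$. The first bound follows from Theorem~\ref{thm:orient} with $d=a$.

If $G$ is regular, then its degree is at most $2a-2$. Apply Theorem~\ref{thm:core} with $\Delta=2a$ to a $k$-fold cover with no coloring, where $k = \chi_{DP}(G)-1$. We obtain $2k-(2a-2) \leq a + 2\eps a$, so $k+1 \leq (\frac32+\eps)a$.
\end{proof}

\subsection{Line Graphs of Multigraphs}

For line graphs we use the other restriction in the definition of $q$, namely that the sets it counts are nearly cliques.

\begin{customthm}{\bf \ref{thm:shannon}}
For every $\eps>0$ and all sufficiently large $m$, the line graph $G$ of any multigraph of maximum degree at most $m$ satisfies $\chi_{DP}(G) \leq (\frac32+\eps)m$.
\end{customthm}

\begin{proof}
Let $\Delta=2m$, and let each vertex of $G$ form its own class. We claim that
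\begin{equation}\label{eq:line}
d_G(f) + q(f) \leq 3m + o(m) \qquad \text{for every } f \in V(G).
\end{equation}
Suppose that $f$ has ends $a$ and $b$ in the multigraph, and that $\mu$ edges join $a$ and $b$. Then $d_G(f) \leq 2m-\mu$. Let $Q \subseteq N_G(f)$ contain at most $\Delta\ln\Delta$ pairs of disjoint edges. It suffices to show that $|Q| \leq m+\mu+o(m)$.

Let $Q_a$ consist of the edges of $Q$ that meet $a$ but not $b$, and define $Q_b$ similarly. If one of these sets has size at most $m^{2/3}$, then $|Q| \leq m+m^{2/3}$. Otherwise some edge of $Q_a$, with ends $a$ and $w$ say, is disjoint from at most $m^{-2/3}\Delta\ln\Delta = o(m^{2/3})$ edges of $Q_b$. All other edges of $Q_b$ join $b$ to $w$, and there are at least $m^{2/3}/2$ of them. An edge of $Q_a$ that misses $w$ is disjoint from each of these, so only $o(m)$ edges of $Q_a$ miss $w$. Thus all but $\mu+o(m)$ edges of $Q$ meet $w$. This proves~\eqref{eq:line}.

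Now let $k = \chi_{DP}(G)-1$, and apply Theorem~\ref{thm:core}, with $\eps/2$ in place of $\eps$, to a $k$-fold cover with no coloring. Some $f \in Y$ has $2k - d_G(f) \leq q(f) + \eps m$. By~\eqref{eq:line}, $2k \leq (3+\eps+o(1))m$, and the theorem follows.
\end{proof}

\end{document}
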